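# Chaos-Assisted Tunneling in the Annular Billiard without Random Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the eigenphase splitting of whispering gallery doublets in the annular billiard, using only its exact scattering matrix. For all parameters, the distribution of the splitting over the outer radius has at most a Cauchy tail, on an explicit exponential scale. For a small inner disc we prove that the splitting is exponentially larger than the direct tunneling amplitude. Let $k$ be the wave number, $L$ the impact parameter of the torus, $a$ the inner radius and $\delta$ the eccentricity. If $\delta/a$ is fixed, the median is enhanced by $\exp[c\,k(La^2)^{1/3}]$ with $3/4\le c\le 3+o(1)$. If $\delta$ is fixed, the enhancement is $\exp[ka(\sqrt{8(L/\delta-1)}+o(1))]$ for most outer radii. The proofs continue the outer radius to complex values, where one family of paths dominates, and return to real radii by subharmonicity.

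## I. INTRODUCTION

In a system with mixed dynamics, two tori related by a symmetry support pairs of levels that are split by dynamical tunneling [1]. Bohigas, Tomsovic and Ullmo proposed that a chaotic layer between the tori enhances the splitting, because most of the way can then be covered by classically allowed motion [2]. The annular billiard was introduced to test this idea [3], and has been realized as a microwave cavity [4].

Doron and Frischat [5,6] expressed the splitting in this billiard as a sum over paths of its scattering matrix. They argued that the leading paths pass through the "beach" at the edge of the chaotic layer. Replacing the center of the layer by random matrices, they obtained a Cauchy tail for the splitting distribution, in agreement with Leyvraz and Ullmo [7], and a formula for the median. After fitting one factor, this formula matched the numerical median over the outer radius.

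Later theories refined the coupling to the chaotic sea, but still describe the sea by random matrices [8,9]; see Ref. [10] for a recent review. To our knowledge, it has not been proved that the splitting in the billiard itself exceeds the direct amplitude. The difficulty is that infinitely many paths with oscillating phases contribute, and they might cancel. In magnetic double wells, cancellation can remove the splitting altogether [11].

Here we prove the enhancement for small inner discs. We determine its order for every ratio of eccentricity to inner radius, and its leading constant when the eccentricity is fixed. No assumption is made about the dynamics or the level statistics of the layer.

Two ideas are borrowed. Analytic continuation in a parameter, followed by logarithmic averaging, was used by Fefferman, Shapiro, Weinstein and Kwon to bound magnetic tunneling from below [12]. The link between Cauchy tails and functions with positive real part is classical; see Ref. [13]. What we add is that a complex outer radius damps every reflection, so that a chosen multi-step path can be isolated and evaluated.

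Section II introduces the billiard and states the results. Section III reduces the splitting to an analytic function of the outer radius. Sections IV and V treat paths through the center of the layer and through the beach. Section VI discusses the results and their limits. Two appendices contain the saddle point calculations.

## II. THE ANNULAR BILLIARD

### A. Scattering matrix

The billiard lies between a circle of radius $R$ and a disc of radius $a$ whose center is displaced by $\delta>0$. Both carry Dirichlet conditions. In the angular momentum basis $e_m$ of $\ell^2(\mathbb Z)$, the scattering matrix is $S=S^OS^I$, where $S^O$ and $t$ are diagonal and

$$
S^O_m=-\frac{H^{(1)}_m(kR)}{H^{(2)}_m(kR)},\quad S^I=1-2T,\quad T=BtB^T,\quad B_{m\ell}=J_{m-\ell}(k\delta),\quad t_\ell=\frac{J_\ell(ka)}{H^{(1)}_\ell(ka)} .\tag{1}
$$

This is the matrix of Ref. [6], up to conjugation by $\mathrm{diag}(i^m)$. It is valid for either sign of $a-\delta$. The matrix $B$ is real orthogonal, and $S^O$ and $S^I$ are unitary. All these matrices commute with the parity $Pe_m=(-1)^me_{-m}$.

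Fix $L>a+\delta$, put $k=n/L$, and let $n\to\infty$. The radius $R$ ranges over a compact interval $I\subset(L,\infty)$. The doublet consists of the eigenvalues $e^{i\theta_n^\pm}$ of $S$ whose normalized eigenvectors have squared overlap larger than $1/2$ with $e^\pm=(e_n\pm Pe_n)/\sqrt2$. They are unique if they exist.

As in Ref. [6], we study $\delta\theta_n=\theta_n^+-\theta_n^-$, reduced modulo $2\pi$, and the median $|\delta\theta_n|_M$ of its modulus over $R\in I$.

### B. Results

Define two exponents, $0<\mathcal E<\mathcal E_0$, by

$$
\mathcal E=2\max_{s\ge0}\,[Ls-\delta\sinh s-2a\sinh(s/2)],\qquad \mathcal E_0=2\max_{s\ge0}\,[Ls-\delta\sinh s].\tag{2}
$$

**(I) All parameters.** The direct amplitude is $|S_{n,-n}|=e^{-k\mathcal E_0+O(\log k)}$. The doublet exists outside a set of radii of measure $O(1/k)$. For large $n$ and all $\tau\ge1$,

$$
\big|\{R\in I:\ |\delta\theta_n|>\tau e^{-k\mathcal E}\}\big|\le C/\tau+C/k .\tag{3}
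$$

**(II) Small disc, fixed ratio.** Fix $L$, $I$, $\varepsilon>0$ and any value of $\delta/a$. Put $\Lambda=(La^2)^{1/3}$. For every sufficiently small $a$ and all sufficiently large $n$,

$$
\frac34\ \le\ \frac1{k\Lambda}\log\frac{|\delta\theta_n|_M}{|S_{n,-n}|}\ \le\ 3+\varepsilon .\tag{4}
$$

**(III) Small disc, fixed eccentricity.** Fix $\delta<L$, $I$ and $\varepsilon>0$. For every sufficiently small $a$ and all sufficiently large $n$,

$$
\left|\frac1{ka}\log\frac{|\delta\theta_n|}{|S_{n,-n}|}-\sqrt{8(L/\delta-1)}\right|\le\varepsilon\tag{5}
$$

for all $R\in I$ outside a set of measure at most $\varepsilon$.

In (II) and (III), $a$ is held fixed while $k\to\infty$, so the inner disc is semiclassically large. Result (II) includes the case $\delta<a$ considered in Ref. [6].

Throughout, $C$ and $c$ are positive constants independent of $k$. When they multiply $k$ in an exponent, they are also independent of $a$. The symbol $o(1)$ refers to $k\to\infty$. The symbol $o_a(1)$ denotes a quantity that tends to zero when first $k\to\infty$ and then $a\to0$. Standard facts about Bessel functions, including Debye's expansions for complex order, are taken from Ref. [14].

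## III. THE SPLITTING AS A FUNCTION OF THE OUTER RADIUS

### A. Tunneling amplitudes

Let $\Phi_r(\mu)=\max_{u\ge0}(|\mu|u-r\sinh u)$. This function is convex. We have $\mathcal E_0=2\Phi_\delta(L)$ and $\Phi'_\delta(L)=p$, where $\cosh p=L/\delta$. Kapteyn's inequality and the uniform Airy expansions give

$$
|J_m(kr)|\le e^{-k\Phi_r(m/k)},\qquad |t_\ell|\le Ce^{-2k\Phi_a(\ell/k)} .\tag{6}
$$

Represent a vector $y$ by $y(\gamma)=\sum_m y_me^{im\gamma}$, and let $Me_m=me_m$. Then $B$ multiplies by $e^{ik\delta\sin\gamma}$, and $e^{sM}$ shifts $\gamma$ by $-is$. Hence $\|e^{sM}Be^{-sM}\|=e^{k\delta\sinh|s|}$, and likewise for $B^T$. With Eq. (6), this yields

$$
\|e^{s'M}Te^{sM}\|\le C\exp k\Big[\delta\sinh|s|+\delta\sinh|s'|+2a\sinh\tfrac{|s+s'|}2\Big].\tag{7}
$$

Let $v=Te_n$ be the wave that tunnels out of mode $n$ in one step. Equation (7) with $s'=0$, and Eq. (2) with $s=p$, give

$$
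\|v\|^2\le Ce^{-k\mathcal E},\qquad \mathcal E_0-\mathcal E\le4a\sinh(p/2).\tag{8}
$$

Explicitly,

$$
v(\gamma)=h(\gamma)e^{ik\delta\sin\gamma},\qquad h(\gamma)=\sum_jc_je^{ij\gamma},\qquad c_j=t_jJ_{n-j}(k\delta).\tag{9}
$$

We also need a sum that describes head-on reflection from the disc. For $\lambda=\ell/k$ in an interval $[-\lambda_1,\lambda_1]$, suppose that $f_\ell=e^{kq(\lambda)}[b(\lambda)+o(1)]$ uniformly. Let $q$ be smooth and even with $q(0)=0$ and $\mathrm{Re}\,q''<0$, and let $b$ be continuous with $b(0)\ne0$. Then

$$
\Big|\sum_{|\lambda|\le\lambda_1}(-1)^\ell t_\ell f_\ell\Big|\asymp\sqrt k .\tag{10}
$$

Indeed, for $\ell=\sqrt k\,\varrho$ with bounded $\varrho$, Debye's expansion gives

$$
(-1)^\ell t_\ell=\tfrac12(-1)^\ell+\tfrac i2e^{-2ika-i\varrho^2/a}+o(1).
$$

By Gaussian domination, the alternating term contributes $o(\sqrt k)$. The second term contributes $\sqrt k$ times a nonzero Gaussian integral.

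Now $|S_{n,-n}|=2|\sum_\ell(-1)^\ell t_\ell J_{n-\ell}(k\delta)J_{n+\ell}(k\delta)|$. By strict convexity of $\Phi_\delta$ near $L$, only small $\lambda$ matter, and there Eq. (10) applies. This proves the first statement in (I).

### B. Complex radii

Dividing $I$ into pieces, we may assume that it is short. Let $\Omega$ be the half-disc in the upper half-plane that is concentric with $I$ and has diameter $2|I|$. We replace $R$ by $\zeta\in\Omega$ and put $z_m=S^O_m/S^O_n$.

Fix a cutoff $L_1<L$. For $\mu=m/k$ in a complex neighborhood of $[-L_1,L_1]$, Debye's expansion gives $z_m=e^{ik\chi(\mu,\zeta)}[1+O(1/k)]$, with

$$
-\partial_\mu\chi=\alpha(\mu)=2\arccos\frac\mu\zeta,\qquad 
\partial_\zeta\chi=\omega(\mu)=2\sqrt{1-\frac{\mu^2}{\zeta^2}}-2\sqrt{1-\frac{L^2}{\zeta^2}} .\tag{11}
$$

Here $\alpha$ is the angle by which a ray advances at each reflection. For real $\mu$ and $\zeta$, $\log z_m$ is imaginary. Therefore

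$$
\log|z_m|=-k\,\mathrm{Im}\,\zeta\,[\omega(\mu)+O(\mathrm{Im}\,\zeta)+O(1/k)],\tag{12}
$$

where $\omega$ is evaluated at $\mathrm{Re}\,\zeta$ and $\omega(\mu)\ge\omega(L_1)>0$.

Let $z$ be the diagonal matrix with entries $z_m$ for $|m|\le kL_1$ and zero otherwise. Then $\|z\|\le e^{-ck\,\mathrm{Im}\,\zeta}$ on $\Omega$. Define

$$
K=(1-zS^I)^{-1}z,\quad D=(1-z)^{-1}z,\quad F=F_0+4v^TKPv,\quad F_0=-2e_n^TTPe_n .\tag{13}
$$

The term $F_0$ is the direct amplitude, with $|F_0|=|S_{n,-n}|$. Expanding $K$ in powers of $z$ produces the multi-step paths. From $K=D-2DTK=D-2KTD$ we obtain the exact identity

$$
F=F_0+4v^TDPv-8u^TTPu+16(Tu)^TKP\,Tu,\qquad u=Dv .\tag{14}
$$

These functions are holomorphic in $\Omega$. Since $z$ has finite rank, they are meromorphic across its boundary.

Let $\varpi_\zeta$ be harmonic measure on $\partial\Omega$. If $f$ is holomorphic with $\mathrm{Re}\,f>0$, then $\mathrm{Re}[f/(f+\tau)]$ is nonnegative, and is at least $1/2$ where $|f|\ge\tau$. This gives Kolmogorov's inequality $\varpi_\zeta\{|f|\ge\tau\}\le2|f(\zeta)|/\tau$.

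It applies to $\langle y,(1-zS^I)^{-1}y\rangle$, because $zS^I$ is a strict contraction. We have $K=[(1-zS^I)^{-1}-1](S^I)^{-1}$. Polarization then gives, for fixed unit vectors $y,y'$ and $\mathrm{Im}\,\zeta\ge1/k$,

$$
\varpi_\zeta\{|y^TKy'|>\tau\}\le C/\tau .\tag{15}
$$

The same argument applies to $D$. Both matrices have $O(k^2)$ nonzero entries. Hence $\|K\|,\|D\|\le k^4$ on $I$ outside a set of measure $O(1/k)$, and

$$
\int\big[\log(1+\|K\|)+\log(1+\|D\|)\big]\,d\varpi_\zeta\le C\log k .\tag{16}
$$

Finally, any function $f$ that is holomorphic in $\Omega$ and meromorphic across the boundary obeys

$$
\log|f(\zeta)|\le\int\log|f|\,d\varpi_\zeta .\tag{17}
$$

### C. Extracting the splitting

Let $s_*$ be the maximizer in the definition of $\mathcal E$, so that $L=\delta\cosh s_*+a\cosh(s_*/2)$. Choose $L_1$ between $\delta+a\cosh(s_*/2)$ and $L$, and let $Q$ project on $|m|>kL_1$. Equation (7), with $s=0$ or $s=s_*$ and small $s'$ of either sign, gives

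$$
\|QT\|=\|TQ\|\le Ce^{-c_1k},\qquad \|Qv\|\le Ce^{-k\mathcal E/2-c_1k}\tag{18}
$$

for some $c_1>0$. In case (III) we keep $L_1>\delta$ fixed, and $c_1$ is then independent of $a$. In case (II) we take $L_1=a^{1/4}$ and $s'=\pm1$. Since $a\cosh(s_*/2)=O(\sqrt a)$, this gives $c_1=L_1/2$.

For real $R$, let $z^\sharp$ be diagonal with entries $z_m$ for all $m\ne\pm n$, and zero at $\pm n$. Put $z^>=z^\sharp-z$. The Wronskian gives

$$
\partial_R\arg z_m=\frac4{\pi R}\Big(|H^{(1)}_m(kR)|^{-2}-|H^{(1)}_n(kR)|^{-2}\Big).
$$

By Nicholson's formula, $|H_m^{(1)}|$ increases with $|m|$. Debye's expansion at $m=n\pm1$ then shows that, for $|m|\ne n$, this derivative has a fixed sign and modulus between $c$ and $Ck$. So $|1-z_m|<k^{-3}$ only on a set of measure $O(k^{-2})$.

Only $O(k)$ values of $m$ need be counted, because $S^O_m$ is exponentially close to $1$ for $|m|>2kR$. Outside a set of measure $O(1/k)$ we therefore have both $\|(1-z^>)^{-1}\|\le k^3$ and $\|K\|\le k^4$. For these radii, Eq. (18) and the identity

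$$
1-z^\sharp S^I=(1-zS^I)(1-z^>)+2z^>T+2zTz^>
$$

show that $\|(1-z^\sharp S^I)^{-1}\|\le k^C$.

Put $K^\sharp(x)=(x-z^\sharp S^I)^{-1}z^\sharp$. The vector $e^\pm-2K^\sharp(x)Te^\pm$ is an eigenvector of $S$ with eigenvalue $S^O_nx$ if

$$
x=1-2T_{nn}+4v^TK^\sharp(x)v\pm\big[F_0+4v^TK^\sharp(x)Pv\big].\tag{19}
$$

Since $\|v\|$ is exponentially small, the right side is a contraction of the disc $|x-1|\le5\|v\|$. Its fixed points $x^\pm$ have eigenvectors exponentially close to $e^\pm$. So the doublet exists.

Replacing $K^\sharp(x^\pm)$ by $K^\sharp(1)$ in Eq. (19) costs $O(k^C\|v\|^3)$. Moreover,

$$
K^\sharp(1)-K=(1-z^\sharp S^I)^{-1}z^>(1-2TK).
$$

Using Eq. (18) again, we conclude that

$$
2\sin\frac{|\delta\theta_n|}2=|x^+-x^-|=2|F|+O\big(k^Ce^{-k(\mathcal E+c_2)}\big),\qquad c_2=\min(c_1,\mathcal E/2).\tag{20}
$$

Equation (3) now follows from Eqs. (8) and (15), with $\zeta$ a fixed point of $\Omega$. This proves (I).

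By Eq. (8), $\mathcal E_0-\mathcal E$ is $O(\sqrt a)$ in case (II) and $O(a)$ in case (III). In both cases the error in Eq. (20) is therefore smaller than the direct amplitude. It remains to estimate $|F|$.

## IV. PATHS THROUGH THE CENTER OF THE LAYER

In this Section $\delta/a$ is fixed.

### A. The tunneled wave at complex angles

Put $\xi=\delta e^{-i\gamma}/2\Lambda$ and $f(\xi)=\xi^{-1/2}-\xi$, with the principal branch. Appendix A shows that, for $1/4\le|\xi|\le1$,

$$
|v(\gamma)|\le\exp\{-k\mathcal E_0/2+k\Lambda[\mathrm{Re}f(\xi)+o_a(1)]\}.\tag{21}
$$

The critical points of $f$ are $\xi_\pm=4^{-1/3}e^{\pm2\pi i/3}$. Near them,

$$
v(\gamma)=e^{-k\mathcal E_0/2+k\Lambda f_a(\xi)}\,[i\,b(\xi)+o(1)].\tag{22}
$$

Here $f_a\to f$ as $a\to0$, and $b\neq0$. Both $f_a$ and $b$ are holomorphic and take conjugate values at conjugate points.

The circle $|\xi|=\sigma$ is the line $\mathrm{Im}\,\gamma=s$ with $\delta e^s=2\Lambda\sigma$. On it, $\mathrm{Re}f$ is a quadratic polynomial in $\cos(\frac12\arg\xi)$. For $\sigma\ge1/2$ its maximum is $\sigma+1/(8\sigma^2)$. We write $y=e^{-sM}v$, so that $y(\vartheta)=v(\vartheta+is)$.

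### B. Upper bound

Take $\sigma=1/2$. Equation (21) gives $\|y\|\le e^{-k\mathcal E_0/2+k\Lambda[1+o_a(1)]}$. We have $\delta\sinh s\le\Lambda/2$ and $a\sinh(s/2)=O(a^{5/6})$. Equation (7) therefore gives

$$
\|e^{sM}Te^{-sM}\|\le Ce^{k\Lambda},\qquad \|Te^{sM}\|\le e^{k\Lambda[1/2+o_a(1)]}.
$$

Insert $v=e^{sM}y$ into Eq. (14), and use $Pe^{sM}=e^{-sM}P$. The result is

$$
|F|+|F_0|\le e^{-k\mathcal E_0+k\Lambda[3+o_a(1)]}(1+\|D\|)^2(1+\|K\|).\tag{23}
$$

This proves the upper bound in Eq. (4).

### C. The two-step path

We next evaluate the term of $F$ that is linear in $z$,

$$
F_1=4v^TzPv=4\sum_{|m|\le kL_1}(-1)^mz_m\,y_my_{-m}.
$$

Choose $\sigma$ to be the common modulus of the two critical points of $f_a$. On this circle, $|y(\vartheta)|$ is concentrated at two nondegenerate maxima $\vartheta_\pm$, which lie at the critical points. Since $\mathrm{Re}f(\xi_\pm)=\frac32\,4^{-1/3}$, their exponential size $W$ satisfies

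$$
W^2=e^{-k\mathcal E_0+k\Lambda[g_1+o_a(1)]},\qquad g_1=3\cdot4^{-1/3}=1.889\ldots
$$

For $m=\sqrt k\,\varrho$ with bounded $\varrho$, Laplace's method gives

$$
y_m=Wk^{-1/2}\Big[\sum_\pm b_\pm e^{-im\vartheta_\pm-\beta_\pm\varrho^2}+o(1)\Big],\qquad \beta_\pm=-\frac{1+o_a(1)}{3\Lambda\xi_\pm}.\tag{24}
$$

The moduli $|b_+|=|b_-|$ are nonzero and independent of $k$. The numbers $\beta_\pm$ are conjugate and nonreal, with positive real part.

Shifting $s$ by a small $\tau$ raises the maximum by at most a factor $e^{Ck\Lambda\tau^2}$. Optimizing $\tau$ gives, for all $m$,

$$
|y_m|\le CWk^{-1/2}\exp[-c\min(m^2/k\Lambda,\,|m|)].
$$

By Eq. (11), $(-1)^mz_m/z_0=e^{ik[\mu^2/\zeta+O(\mu^4)]}[1+O(1/k)]$. Its modulus is at most $Ce^{Ck\mu^2}$. Since $\Lambda$ and $L_1$ are small, the decay of $y_m$ dominates this growth.

We may thus pass to the limit in the sum. The cross terms contain $e^{\pm im(\vartheta_+-\vartheta_-)}$ with $|\vartheta_+-\vartheta_-|\approx4\pi/3$, and average to zero. Uniformly on $\Omega$,

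$$
F_1=4z_0W^2k^{-1/2}\Big[\sqrt\pi\sum_\pm b_\pm^2\,(2\beta_\pm-i/\zeta)^{-1/2}+o(1)\Big].\tag{25}
$$

The two terms cannot cancel, because their moduli differ:

$$
|2\beta_+-i/\zeta|^2-|2\beta_--i/\zeta|^2=-8\,\mathrm{Im}\,\beta_+\,\mathrm{Re}(1/\zeta)\ne0 .
$$

Hence $|F_1/z_0|\asymp W^2k^{-1/2}$. This contribution comes from $|m|=O(\sqrt k)$, the center of the layer.

### D. Return to real radii

Since $L_1^2=\sqrt a$, we have $\|z\|\le C|z_0|e^{Ck\sqrt a}$. The longer paths obey

$$
|F-F_0-F_1|\le4\|v\|^2\|z\|^2/(1-\|z\|).
$$

Take $\mathrm{Re}\,\zeta\in I$ and $\mathrm{Im}\,\zeta=A\sqrt a$, with a large constant $A$. By Eqs. (8) and (12), the longer paths then contribute less than $|z_0|e^{-k\mathcal E_0}$. The function

$$
U=k\mathcal E_0+\log|(F-F_0)/z_0|
$$

therefore satisfies $U(\zeta)=k\Lambda[g_1+o_a(1)]$ at these points.

On the circular arc of $\partial\Omega$ we have $U\le Ck\sqrt a+\log(1+\|K\|)$, and the arc has harmonic measure $O(\sqrt a)$. Its contribution to Eq. (17) is thus at most $Cka$, which is negligible compared with $k\Lambda$.

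On the diameter, $|z_0|=1$ and Eq. (23) holds. With Eqs. (16) and (17), it follows that

$$
\int_{\rm diameter}(3-U/k\Lambda)_+\,d\varpi_\zeta\le3-g_1+o_a(1).
$$

Now integrate over $\mathrm{Re}\,\zeta\in I$. As $a\to0$, the density of $\varpi_\zeta$ becomes a Poisson kernel of vanishing width. So the same bound holds for the uniform average over $I$, apart from end pieces of length $o_a(1)$.

By Markov's inequality, the fraction of radii with $U<0.76\,k\Lambda$ is at most

$$
\frac{3-g_1}{2.24}+o_a(1)<0.496+o_a(1).
$$

For more than half of the radii, then, $|F-F_0|\ge e^{-k\mathcal E_0+0.76k\Lambda}$. Together with Eq. (20), this completes the proof of (II).

## V. PATHS THROUGH THE BEACH

In this Section $\delta$ is fixed. Put

$$
\kappa=\sinh(p/2),\qquad Y=e^{-k\mathcal E_0/2+2ka\kappa},
$$

and note that $4\kappa=\sqrt{8(L/\delta-1)}$. Equations (3) and (8) give $|\delta\theta_n|\le kY^2$ outside a set of measure $O(1/k)$. This is the upper bound in Eq. (5). We prove the matching lower bound.

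### A. Choice of the path

The tunneled wave leaves the disc almost tangentially to the circle of radius $\delta$ about the origin. We follow it until it first returns to the disc.

Fix a small $\eta_*$. Almost every real number has unbounded partial quotients [15]. Hence, for almost every $R$, there are coprime integers $N\ge1$ and $j_0$ such that

$$
N\alpha(\delta)=2\pi j_0+\eta,\qquad 0<N|\eta|<\eta_* .\tag{26}
$$

This condition is open in $R$. We can therefore choose a finite union $I'$ of closed intervals, with $|I\setminus I'|\le\varepsilon/3$, on each of which it holds with fixed $N$ and $j_0$. The estimates below are uniform on $I'$. They hold for $a$ small enough, depending on $I'$.

Choose $L_1$ so close to $\delta$ that $\omega(\delta)\le\frac65\omega(L_1)$ on $I$. Put

$$
\Delta=a\kappa\eta^2,\qquad \zeta=R+i\epsilon,\qquad \epsilon=\Delta/[N\omega(L_1)].
$$

We write $X\lesssim X'$ if $X\le e^{Cka^2}X'$ for large $k$, where $C$ may depend on $I'$. Equation (12) gives $\|z\|\lesssim e^{-k\Delta/N}$.

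Overlap with the disc is measured by $\|y\|_t^2=\sum_\ell|t_\ell|\,|(B^Ty)_\ell|^2$. Clearly

$$
\|Ty\|\le\|y\|_t\le\|y\|,\qquad |y^TTPy'|\le\|y\|_t\|y'\|_t .
$$

Fix a constant $A$ with $\Phi_1(A)\ge5\kappa$. Then $|t_\ell|^{1/2}\le Ce^{-5k\Delta}$ for $|\ell|>Aka$.

Appendix B establishes two facts. First, the wave misses the disc at the wrong times, and has little weight at negative angular momenta:

$$
\|z^{N'}v\|_t\lesssim Ye^{-5k\Delta}\quad(1\le N'<2N,\ N'\neq N),\qquad |v_m|\lesssim Ye^{-5k\Delta}\quad(-kL_1\le m\le0).\tag{27}
$$

Second, it returns after $N$ reflections. For $\lambda=\ell/k$ with $|\lambda|\le Aa$, the vector $w=B^Tz^Nv$ has components

$$
w_\ell=k^{-1/2}e^{-k\mathcal E_0/2+k\Psi(\lambda)}[b(\lambda)+o(1)].\tag{28}
$$

Here $b$ is continuous and nonzero, and $\Psi$ is analytic with

$$
\mathrm{Re}\,\Psi(0)\ge2a\kappa-\tfrac32\Delta-Ca^2,\qquad \mathrm{Re}\,\Psi'=O(a),\qquad \mathrm{Re}\,\Psi''<0 .
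$$

In particular, $|w_0|\gtrsim Ye^{-3k\Delta/2}$ and $\|z^Nv\|_t\lesssim|w_0|$.

### B. Isolating the path

Write $u=Dv=z^Nv+u'$. Equation (27) controls the terms of $u'$ with $N'<2N$, and the bound on $\|z\|$ controls the rest. This gives $\|u'\|_t\lesssim Ye^{-2k\Delta}$.

The main term in Eq. (14) is a multiple of

$$
(z^Nv)^TTPz^Nv=\sum_\ell(-1)^\ell t_\ell\,w_\ell w_{-\ell}.
$$

The terms with $|\ell|>Aka$ are negligible. To the others we apply Eq. (10) with $q(\lambda)=\Psi(\lambda)+\Psi(-\lambda)-2\Psi(0)$. The sum therefore has modulus $\asymp\sqrt k\,|w_0|^2\gtrsim Y^2e^{-3k\Delta}$.

The other terms in Eq. (14) are bounded as follows.

1. The direct term is $\lesssim Y^2e^{-4ka\kappa}\le Y^2e^{-4k\Delta}$.
2. The term $v^TDPv$ pairs $v_m$ with $v_{-m}$. By Eq. (27) it is $\lesssim Y^2e^{-5k\Delta}$.
3. The parts of $u^TTPu$ that contain $u'$ are $\lesssim|w_0|^2e^{-k\Delta/2}$.
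4. The last term is at most $16\|K\|\|u\|_t^2\lesssim|w_0|^2e^{-k\Delta/N}$.

Since $\Delta$ is proportional to $a$, all four are exponentially smaller than the main term when $a$ is small. Thus

$$
|F(R+i\epsilon)|\gtrsim Y^2e^{-3k\Delta}.\tag{29}
$$

### C. Return to real radii

On $\partial\Omega$ we have $|F|\le kY^2(1+\|K\|)$. Equations (16), (17) and (29) then imply

$$
\int\big[\log(Y^2/|F|)\big]_+\,d\varpi_\zeta\le3ka\kappa\eta^2+Cka^2\le4ka\kappa\eta_*^2 .
$$

Let $\mathcal B$ be the set of real radii where $|F|<Y^2e^{-\varepsilon ka/2}$. Markov's inequality gives $\varpi_\zeta(\mathcal B)\le8\kappa\eta_*^2/\varepsilon$.

On $[R-\epsilon,R+\epsilon]$, the density of $\varpi_\zeta$ is at least $1/(4\pi\epsilon)$. So $\mathcal B$ occupies a fraction at most $16\pi\kappa\eta_*^2/\varepsilon$ of this interval.

Cover $I'$ by finitely many such intervals, with each point in at most two of them. For small $a$ their total length is at most $4|I|$, and so

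$$
|\mathcal B\cap I'|\le64\pi\kappa|I|\eta_*^2/\varepsilon .
$$

We choose $\eta_*$ at the outset so that this is less than $\varepsilon/3$. We may assume $\varepsilon<\kappa$, so that the error in Eq. (20) is negligible outside $\mathcal B$. This completes the proof of (III).

## VI. DISCUSSION

### A. Relation to the block model

Results (II) and (III) establish, for small inner discs, the central claim of Refs. [5,6]: multi-step paths raise the splitting exponentially above the direct amplitude.

The path used in Section V follows the scenario proposed there. The wave tunnels into the beach and circulates until it returns to the disc. It then crosses the layer in one classically allowed reflection, and tunnels out through the opposite beach. Neither proof uses ergodicity, which supports the suggestion of Ref. [6] that transport matters more than chaos itself.

The results also test the estimate of the splitting by a tunneling probability. Debye's expansion of the largest $c_j$ shows that $\|v\|^2=e^{-k\mathcal E+O(\log k)}$. At fixed $\delta$ we have $\mathcal E=\mathcal E_0-4a\kappa+O(a^2)$. So (III) says that the splitting has the exponent of the one-step tunneling probability, to first order in $a$.

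At fixed $\delta/a$ this estimate fails. It would give an enhancement exponent proportional to $a^{1/2}$, whereas (II) shows that the true order is $a^{2/3}$.

### B. Limits of the results

The lower bounds require $a$ below a threshold that we have not computed. For the numerical example of Ref. [6], with $a=0.4$ and $\delta=0.2$, we claim only (I). The exact constant in Eq. (4) is not determined, nor are the prefactors addressed by the median formula of Ref. [6].

Like the statistics in that work, our statements concern eigenphases at fixed $k$ as $R$ varies. They do not control the individual radii at which $k$ is an eigenvalue of the billiard.

## APPENDIX A: THE SUM FOR $h(\gamma)$

For a holomorphic summand $G$ and half-integers $j_1<j_2$, the Abel–Plana formula reads

$$
\sum_{j_1<j<j_2}G(j)=\int_{j_1}^{j_2}G\,dj+\sum_\pm\int_{C_\pm}\frac{G(j)\,e^{\pm2\pi ij}}{1-e^{\pm2\pi ij}}\,dj .\tag{A1}
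$$

The contours $C_\pm$ join $j_1$ to $j_2$ through the upper and lower half-planes. We apply this to $G=c_je^{ij\gamma}$ with $|\mathrm{Re}\,\gamma|\le\pi$. By Eq. (6) and convexity,

$$
|c_j|\le C\exp[-k\mathcal E_0/2+pj-2k\Phi_a(j/k)].\tag{A2}
$$

### 1. Fixed ratio

Put $j=k\Lambda\nu$, write $\xi=\sigma e^{-i\vartheta}$, and omit the common factor $e^{-k\mathcal E_0/2}$. The terms with $j\le0$ have a bounded sum.

For $j>0$, use $\delta e^p\le2L$ and $\Phi_a(\lambda)\ge\lambda\log(2\lambda/ea)$. Equation (A2) gives $|G|\le C\exp[k\Lambda\nu\log(e^2/4\sigma\nu^2)]$. Given a small $\varepsilon'>0$, we can thus discard $\nu<\nu_0$ and $\nu>\nu_1$, for small $\nu_0$ and large $\nu_1$, at a cost $e^{k\Lambda\varepsilon'}$.

In the sector $\nu_0\le|\nu|\le\nu_1$, $|\arg\nu|\le\pi/2-\varepsilon'$, Debye's expansions give

$$
G=k^{-1/2}[i\,b(\nu)+o(1)]\exp\{k\Lambda[\nu\log(e^2/4\xi\nu^2)+o_a(1)]\}.
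$$

The amplitude $b\ne0$ and the correction $o_a(1)$ are holomorphic and real on the real axis. For $\psi=\arg\nu$, the leading exponent divided by $k\Lambda$ has real part

$$
|\nu|\cos\psi\,\log(e^2/4\sigma|\nu|^2)-|\nu|(\vartheta-2\psi)\sin\psi .
$$

If $|\vartheta|\le\pi-2\varepsilon'$, move the first integral in Eq. (A1) to the ray $\psi=\vartheta/2$. The modulus has a single nondegenerate maximum there, at the saddle $\nu=\frac12\xi^{-1/2}$. The critical value is $\xi^{-1/2}$.

For the remaining $\vartheta$, use the ray $\psi=\pm(\pi/2-\varepsilon')$ with the sign of $\vartheta$. Use these two rays also for $C_\pm$, where $\vartheta$ is effectively replaced by $\vartheta\pm2\pi$. In these cases the real part is at most $C\varepsilon'$.

On the connecting arcs, the real part is at most $O(\nu_0|\log\nu_0|)$ at $|\nu|=\nu_0$, and is negative at $|\nu|=\nu_1$. Finally,

$$
e^{ik\delta\sin\gamma}=\exp(-k\Lambda\xi+k\delta^2/4\Lambda\xi),
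$$

and $\delta/\Lambda\to0$. Since $\varepsilon'$ is arbitrary, Eq. (21) follows. Near $\xi_\pm$ the saddle dominates, and steepest descent gives Eq. (22).

### 2. Fixed eccentricity

Put $j=ka\nu$. Apart from $-k\mathcal E_0/2$, the exponent in Eq. (A2) is $ka[p\nu-2\Phi_1(\nu)]$. The bracket is concave, with a nondegenerate maximum $2\kappa$ at $\nu_*=\cosh(p/2)>1$. Terms outside a fixed neighborhood of $\nu_*$ are smaller by a factor $e^{-cka}$.

Inside that neighborhood, Debye's expansions give the same bracket up to a holomorphic correction $O(a)$. A displacement of $\nu$ by $\pm i\tau$ changes its real part by $O(\tau^2)$.

The integrals over $C_\pm$ gain a factor $e^{-\pi\tau ka}$ from this displacement, so they are smaller than the maximum by $e^{-cka}$. The same holds for the first integral if $\gamma$ is real and bounded away from zero. For small $\gamma$, the first integral is given by the saddle $\nu=\cosh[(p+i\gamma)/2]$.

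Hence there are $\gamma_*,c_*>0$, depending only on $p$, such that

$$
h(\gamma)=\exp\{-k\mathcal E_0/2+ka[2\sinh\tfrac{p+i\gamma}2+O(a)]\}\,[b(\gamma)+o(1)]\tag{A3}
$$

for complex $|\gamma|\le2\gamma_*$, with holomorphic $b\ne0$. For real $\gamma$ with $\gamma_*\le|\gamma|\le\pi$, we have $|h(\gamma)|\le Ye^{-c_*ka}$.

## APPENDIX B: RETURN OF THE WAVE TO THE DISC

Let $1\le N'<2N$ and $|\lambda|\le Aa$. We evaluate

$$
(B^Tz^{N'}v)_\ell=\sum_{|m|\le kL_1}J_{m-\ell}(k\delta)\,z_m^{N'}v_m .
$$

### 1. Integral representation

For small real $\gamma$, Eq. (A3) gives $|h|\lesssim Ye^{-ka\,d(\gamma)}$, where

$$
d(\gamma)=2\kappa[1-\cos(\gamma/2)],\qquad \kappa\gamma^2/5\le d(\gamma)\le\kappa\gamma^2/4 .
$$

If $\eta_*$ is small, then $|h|\lesssim Ye^{-5k\Delta}$ for all $5|\eta|\le|\gamma|\le\pi$. By Parseval's identity, we may restrict the Fourier integral for $v_m$ to $|\gamma|\le6|\eta|$ with an error $\lesssim Ye^{-5k\Delta}$.

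We also insert a smooth cutoff $g(\mu)$, supported in $(-L_1,L_1)$ and equal to $1$ near $[-\delta,\delta]$. By Eq. (6), the error is at most $Ye^{-ck}$.

Write $J_{m-\ell}$ as a Fourier integral over an angle $\gamma'$, and apply Poisson summation in $m$. The Poisson index extends the range of $\gamma'$ to the whole real line. We obtain

$$
k\,e^{-k\mathcal E_0/2}\int_{-6|\eta|}^{6|\eta|}d\gamma\int_{\mathbb R}d\gamma'\int d\mu\;g(\mu)\,b\;e^{k(i\phi_0+a\phi_1)},\tag{B1}
$$

where $b$ is a bounded holomorphic amplitude with a nonzero limit as $k\to\infty$, and

$$
\phi_0=\delta\sin\gamma-\delta\sin\gamma'+\mu(\gamma'-\gamma)-\lambda\gamma'+N'\chi(\mu,R),
$$

$$
\phi_1=2\sinh\tfrac{p+i\gamma}2-(\epsilon/a)N'\omega(\mu)+O(a).
$$

Two integrations by parts in $\mu$ make Eq. (B1) absolutely convergent in $\gamma'$. They do not change the leading amplitude at a critical point.

### 2. Critical points

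The phase $\phi_0$ is stationary when $\mu=\delta\cos\gamma$, $\gamma'=\gamma+\Theta(\gamma)$ and $\lambda=\lambda(\gamma)$, where

$$
\Theta(\gamma)=N'\alpha(\delta\cos\gamma),\qquad \lambda(\gamma)=2\delta\sin(\Theta/2)\sin(\gamma+\Theta/2).\tag{B2}
$$

This describes a real ray that leaves the disc, is reflected $N'$ times, and passes the center of the disc at distance $|\lambda|$. A direct calculation shows that the Hessian determinant of $\phi_0$ is $-\lambda'(\gamma)$.

On the window $|\gamma|\le6|\eta|$ we have $\Theta=N'\alpha(\delta)+O(N\eta^2)$.

If $N'\ne N$, coprimality in Eq. (26) puts $\Theta$ at distance at least $\pi/N>12|\eta|$ from $2\pi\mathbb Z$. Then $\lambda(\gamma)$ is bounded away from zero, and for small $a$ there is no critical point.

If $N'=N$, then $\Theta-2\pi j_0=\eta[1+O(\eta_*)]$, $\Theta'=O(\eta_*)$ and $\Theta''=O(N)$. So $\lambda(\gamma)$ has exactly one zero $\gamma_0$ in the window, and

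$$
\gamma_0=-\tfrac\eta2[1+O(\eta_*)],\qquad \lambda'(\gamma_0)=\delta\eta[1+O(\eta_*)],\qquad \lambda''(\gamma_0)=O(\eta_*).\tag{B3}
$$

For small $\lambda$ there is thus a single, nondegenerate critical point, at $\gamma=\gamma(\lambda)$.

### 3. Deformation of the contour

Displace the real integration variables $(\gamma,\gamma',\mu)$ by $i\tau V$, where $\tau>0$ is small and independent of $a$, and

$$
V=\big(g_2(\gamma)\,\partial_\gamma\phi_0,\ \ \partial_{\gamma'}\phi_0,\ \ g_3(\mu)\tanh\partial_\mu\phi_0\big).
$$

The smooth cutoffs $g_2,g_3$ take values in $[0,1]$. The first equals $1$ for $|\gamma|\le5|\eta|$ and vanishes near the ends of the window. The second equals $1$ near $[-\delta,\delta]$ and is supported where $g=1$.

The field $V$ is bounded, $V\cdot\nabla\phi_0\ge|V|^2$, and the second derivatives of $\phi_0$ are bounded. On the new contour, therefore,

$$
\mathrm{Re}(i\phi_0+a\phi_1)\le a\,\mathrm{Re}\,\phi_1-c|V|^2+Ca|V|,\tag{B4}
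$$

where the right side is evaluated at the real point.

For $|\gamma|\ge5|\eta|$, this is at most $2a\kappa-5\Delta+Ca^2$. That region contributes $\lesssim Ye^{-5k\Delta}$.

For $|\gamma|\le5|\eta|$, $|V|$ is bounded below outside any fixed neighborhood of the critical point. (Where $g_3\ne1$, we have $\partial_{\gamma'}\phi_0\ne0$.) There the integrand is smaller by a factor $e^{-ck}$.

This proves the first bound in Eq. (27). The second follows from the same displacement of $\gamma$ in the Fourier integral for $v_m$, since $\delta\cos\gamma-\mu\ge\delta/2$ for $\mu\le0$.

### 4. Contribution of the critical point

For $N'=N$, the term $a\phi_1$ moves the critical point by $O(a)$. By Eq. (B4), the contour can be adjusted locally to pass through it as a descent contour. The method of steepest descent with parameters [16] then gives Eq. (28).

The critical value $\Psi(\lambda)$ is analytic in a disc whose radius does not depend on $a$. It equals $i\phi_0+a\phi_1$ at the unperturbed critical point, up to $O(a^2)$. By Cauchy's estimates, the same holds for its derivatives. For real $\lambda$,

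$$
\mathrm{Re}\,\Psi=a\big[2\kappa+\Xi(\gamma(\lambda))\big]+O(a^2),\qquad 
\Xi(\gamma)=-d(\gamma)-\kappa\eta^2\,\frac{\omega(\delta\cos\gamma)}{\omega(L_1)} .
$$

In particular, $\mathrm{Re}\,\Psi'=O(a)$. For small $\eta_*$ we have $|\gamma_0|\le|\eta|$ and $\omega(\delta\cos\gamma_0)\le\frac54\omega(L_1)$. Hence $\Xi(\gamma_0)\ge-\frac32\kappa\eta^2$, which is the stated bound on $\mathrm{Re}\,\Psi(0)$.

Finally, $\Xi'(\gamma_0)=O(\eta)$ and $\Xi''(\gamma_0)=-\kappa/2+O(\eta^2)$. With Eq. (B3),

$$
\frac{d^2\Xi}{d\lambda^2}\Big|_{\lambda=0}=\frac{\Xi''-\Xi'\lambda''/\lambda'}{\lambda'^2}=\frac{-\kappa/2+O(\eta_*)}{\lambda'^2}<0 .
$$

Thus $\mathrm{Re}\,\Psi''<0$ on $|\lambda|\le Aa$ for small $a$, as claimed.
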